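\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{url}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\shTor}{\mathcal{T}\!\mathit{or}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ass}{Ass}

\title[Dynamical Mordell-Lang for Coherent Sheaves]{A Short Proof of the Dynamical Mordell-Lang Theorem\\ of Bell, Satriano, and Sierra}
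\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bell, Satriano, and Sierra on the non-vanishing of Tor sheaves along the iterates of an automorphism, both for smooth surfaces and for automorphisms in an algebraic group. A Koszul computation on the diagonal turns both cases into the ordinary dynamical Mordell-Lang theorem for automorphisms. No $p$-adic families of modules are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the main theorem of \cite{BSS}. Our argument rests on one fact: on a smooth variety, the vanishing of a Tor sheaf depends only on the projective dimensions of the stalks of the two sheaves. An automorphism just carries these numbers from one point to another, so the problem becomes one about orbits of points.

We first recall the setting. The dynamical Mordell-Lang conjecture predicts that, in characteristic zero, the times at which an orbit visits a closed subvariety form an eventually periodic set. It was proved by Bell \cite{Bell06} for automorphisms of affine varieties, and by Bell, Ghioca, and Tucker \cite{BGT} for \'etale self-maps of quasiprojective varieties. Now a closed point $x$ lies on a proper closed subvariety $W$ of $X$ exactly when $\shTor_1^X(\OO_W,k(x))\neq0$. This led Bell, Satriano, and Sierra to conjecture the same periodicity with arbitrary coherent sheaves in place of $\OO_W$ and $k(x)$ \cite[Conjecture 1.2]{BSS}. Bell \cite{Bell26} has recently disproved this using a non-invertible endomorphism of $\mathbb A^3$, leaving open the case of automorphisms. For automorphisms one has the theorem below.

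Call a subset of $\ZZ$ \emph{nearly periodic} if it has finite symmetric difference with a finite, possibly empty, union of doubly infinite arithmetic progressions. Such sets are closed under complements, finite unions, and finite intersections.

\begin{theorem}[{\cite[Theorem 1.3]{BSS}}]\label{thm:main}
Let $\sigma$ be a $k$-automorphism of a smooth quasiprojective variety $X$ over an algebraically closed field $k$ of characteristic zero. Suppose that
\begin{enumerate}
\item $\dim X=2$, or
\item $\sigma$ is induced by a $k$-point of an algebraic group $G$ acting on $X$.
\end{enumerate}
Then for all coherent sheaves $\M,\N$ on $X$ and all $i\geq1$, the set
\[
\{n\in\ZZ : \shTor_i^X((\sigma^n)^*\M,\N)\neq0\}
\]
is nearly periodic.
\end{theorem}

The proof in \cite{BSS}, the only one we know of, treats the two cases by different methods. For surfaces it interpolates the pullbacks of a module over a Tate algebra, proves specialization results and a Strassman theorem for modules, and transfers the outcome to the local rings at periodic points. The other points are handled by a d\'evissage on a specially chosen affine open set. For groups it uses generic flatness, following Sierra \cite{Sierra}. We replace all of this by the next criterion, which is proved in \S\ref{sec:criterion} from textbook facts about depth. Case (1) is deduced in \S\ref{sec:surfaces} and case (2) in \S\ref{sec:groups}.

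\begin{theorem}\label{thm:criterion}
Let $\M,\N$ be coherent sheaves on a smooth variety $X$ over $k$, and let $i\geq1$. Then $\shTor_i^X(\M,\N)\neq0$ if and only if some point $x\in X$, not necessarily closed, satisfies
\begin{equation}\label{eq:star}\tag{$*$}
\pd\M_x+\pd\N_x\ \geq\ \codim x+i.
\end{equation}
\end{theorem}

Our only dynamical input is the theorem of \cite{BGT}. The proof in \cite{BSS} also invokes it in both cases, and for the automorphisms at hand it is itself a special case of Theorem \ref{thm:main}. We use it in the following form; the routine passage from the published wording is written out in the appendix.

\begin{theorem}[Bell--Ghioca--Tucker]\label{thm:DML}
Let $\tau$ be an automorphism of a smooth quasiprojective $k$-scheme $V$, let $x\in V$ be any point, and let $W\subseteq V$ be constructible. Then $\{n\in\ZZ:\tau^n(x)\in W\}$ is nearly periodic.
\end{theorem}

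As commutative algebra, Theorem \ref{thm:criterion} is not new. It combines the rigidity of Tor, due to Auslander \cite{Aus} and Lichtenbaum \cite{Lich}, with the formula for the last non-vanishing Tor, due to Auslander \cite{Aus} and Jorgensen \cite[Theorem 2.2]{Jor}. We assume neither result. We obtain both together from Serre's reduction to the diagonal \cite{Serre} and the rigidity argument for Koszul homology of \cite{AB}, which is the classical route to rigidity of Tor. What we add is the observation that the criterion makes Theorem \ref{thm:main} a direct consequence of Theorem \ref{thm:DML}. The closest earlier step is \cite[Proposition 5.2]{BSS}, which describes the vanishing of $\shTor_1$ for two torsion sheaves on a surface. The idea of applying \cite{BGT} to a translation of $G$ is taken from \cite[\S6]{BSS}; see also Yang and Zhong \cite[\S3]{YZ} for set-theoretic intersections under a group action. The affinoid results \cite[Theorems 1.4--1.6]{BSS} are neither used nor reproved here.

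\medskip
\noindent\textbf{Notation.} The field $k$ is always algebraically closed of characteristic zero. Points are scheme-theoretic, $\codim x=\dim\OO_{X,x}$, and $\pd\M_x$ is the projective dimension over $\OO_{X,x}$. The zero module has projective dimension $-\infty$ and depth $+\infty$. Algebraic groups are of finite type and may be disconnected. We take $X$ irreducible, of dimension $d$. This loses nothing in Theorem \ref{thm:main}: some $\sigma^m$ preserves every component, and one can treat the sheaves $(\sigma^r)^*\M$, $0\leq r<m$, on each component separately.

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

In this section we express Tor as Koszul homology on $X\times X$ and read off when it vanishes. We need two standard formulas for a finitely generated module $P$ over a noetherian local ring $B$. If $B$ is regular, the Auslander--Buchsbaum formula \cite[Theorems 1.3.3 and 2.2.7]{BH} says that
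\begin{equation}\label{eq:AB}
\dep P=\dim B-\pd P.
\end{equation}
If $P\neq0$ and $\bt=t_1,\dots,t_d$ lie in the maximal ideal of $B$, then the Koszul homology $H_\bullet(\bt;P)$ satisfies \cite[Theorem 1.6.17 and Proposition 1.2.10(a)]{BH}
\begin{equation}\label{eq:koszul}
\max\{j:H_j(\bt;P)\neq0\}=d-\min\{\dep P_\fp:\fp\supseteq(\bt)\text{ prime}\}.
\end{equation}

\begin{lemma}\label{lem:koszul}
Let $P$ be a finitely generated module over a noetherian local ring $B$, let $\bt=t_1,\dots,t_d$ lie in the maximal ideal, and let $i\geq0$. Then $H_i(\bt;P)\neq0$ if and only if $\dep P_\fp\leq d-i$ for some prime $\fp\supseteq(\bt)$.
\end{lemma}

\begin{proof}
We may assume $P\neq0$. By \eqref{eq:koszul}, it suffices to show for $j\geq0$ that $H_j(\bt;P)=0$ implies $H_{j+1}(\bt;P)=0$. We induct on $d$, the case $d=0$ being trivial. With $\bt'=t_1,\dots,t_{d-1}$, the long exact Koszul sequence reads
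\[
H_{j+1}(\bt';P)\to H_{j+1}(\bt;P)\to H_j(\bt';P)\xrightarrow{\ \pm t_d\ }H_j(\bt';P)\to H_j(\bt;P).
\]
If $H_j(\bt;P)=0$, then $H_j(\bt';P)=0$ by Nakayama's lemma, and so $H_{j+1}(\bt';P)=0$ by induction. Hence $H_{j+1}(\bt;P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Identify $X$ with the diagonal of $X\times X$, and let $\PP=\mathrm{pr}_1^*\M\otimes\mathrm{pr}_2^*\N$. Given $x\in X$, put $A=\OO_{X,x}$ and $B=\OO_{X\times X,x}$. These local rings are regular and $\dim B=\dim A+d$, so $A=B/(\bt)$ for a regular sequence $\bt=t_1,\dots,t_d$. Also, $B$ is a localization of $A\otimes_kA$.

Let $F$ and $F'$ be minimal free resolutions of $\M_x$ and $\N_x$ over $A$. Tensoring over $k$ and localizing are exact, so
\[
E=(F\otimes_kF')\otimes_{A\otimes_kA}B
\]
is a free resolution of $\PP_x$ over $B$. It is minimal, because both projections induce local homomorphisms $A\to B$. Hence $\pd_B\PP_x=\pd\M_x+\pd\N_x$, and \eqref{eq:AB} gives
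\begin{equation}\label{eq:depth}
\dep\PP_x=d+\codim x-\pd\M_x-\pd\N_x.
\end{equation}
Moreover $E\otimes_BA=F\otimes_AF'$, and the Koszul complex on $\bt$ resolves $A$ over $B$. Therefore
\[
\shTor_i^X(\M,\N)_x=H_i(F\otimes_AF')=\Tor_i^B(\PP_x,A)=H_i(\bt;\PP_x).
\]

The primes of $B$ containing $\bt$ are the points $y\in X$ that specialize to $x$. By Lemma \ref{lem:koszul}, the stalk above is nonzero if and only if $\dep\PP_y\leq d-i$ for one of these points. By \eqref{eq:depth} applied at $y$, this inequality is \eqref{eq:star} at $y$. Letting $x$ range over $X$ proves the theorem.
\end{proof}

To apply the criterion we use the loci
\[
D_a(\M)=\{x\in X:\pd\M_x\geq a\},\qquad a\geq1.
\]
They are closed, since locally $D_a(\M)$ is the set where an $(a-1)$st syzygy of $\M$ fails to be free. An automorphism $g$ of $X$ identifies $\OO_{X,g(x)}$ with $\OO_{X,x}$ and $\M_{g(x)}$ with $(g^*\M)_x$, so $D_a(g^*\M)=g^{-1}(D_a(\M))$.

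\section{Theorem \ref{thm:main} for surfaces}\label{sec:surfaces}

On a surface, \eqref{eq:star} has to be tested at only finitely many points. Let $\Ass\M$ be the finite set of associated points of $\M$, that is, the points where $\dep\M_x=0$. By \eqref{eq:AB} we have $\pd\M_x\leq\codim x$, with equality exactly when $x\in\Ass\M$.

\begin{proposition}\label{prop:surface}
Let $X$ be a smooth surface and $i\geq1$. Then $\shTor_i^X(\M,\N)\neq0$ if and only if $\Ass\N$ meets $D_i(\M)$ or $\Ass\M$ meets $D_i(\N)$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:criterion}. At a point of $\Ass\N$, the inequality \eqref{eq:star} says $\pd\M_x\geq i$. At a point of $\Ass\M$, it says $\pd\N_x\geq i$. At every other point it fails, because there
\[
\pd\M_x+\pd\N_x\leq2\codim x-2\leq\codim x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have $\Ass((\sigma^n)^*\M)=\sigma^{-n}(\Ass\M)$. So by Proposition \ref{prop:surface}, the set of $n$ with $\shTor_i^X((\sigma^n)^*\M,\N)\neq0$ is the finite union
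\[
\bigcup_{x\in\Ass\N}\{n\in\ZZ:\sigma^n(x)\in D_i(\M)\}\ \cup\ \bigcup_{y\in\Ass\M}\{n\in\ZZ:\sigma^{-n}(y)\in D_i(\N)\}.
\]
Each member is nearly periodic by Theorem \ref{thm:DML}, applied to $\sigma$ or to $\sigma^{-1}$.
\end{proof}

\begin{remark}
The affinoid methods of \cite{BSS} are needed there for the periodic associated points. Here these are the easiest points, as their terms in the union are visibly periodic. Note also that we only needed $2\codim x-2<\codim x+i$. Hence the conclusion of Theorem \ref{thm:main} holds for every automorphism of a smooth quasiprojective variety once $i\geq\max(1,d-1)$.
\end{remark}

\section{Theorem \ref{thm:main} for algebraic group actions}\label{sec:groups}

For the second case we follow an orbit in $G$ rather than in $X$.

\begin{proposition}\label{prop:group}
Let an algebraic group $G$ act on a smooth variety $X$, and let $i\geq1$. There is a constructible subset $W\subseteq G$ whose $k$-points are the $g$ with $\shTor_i^X(g^*\M,\N)\neq0$.
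\end{proposition}

\begin{proof}
For $1\leq a,b\leq d$, let $Z^{a,b}\subseteq G\times X$ be the preimage of $D_a(\M)\times D_b(\N)$ under $(g,x)\mapsto(gx,x)$. It is closed, and its fibre over $g\in G(k)$ is $Z^{a,b}_g=D_a(g^*\M)\cap D_b(\N)$.

Each projective dimension in \eqref{eq:star} is at most $\codim x$, so both lie between $1$ and $d$ whenever \eqref{eq:star} holds. By Theorem \ref{thm:criterion}, then, $\shTor_i^X(g^*\M,\N)\neq0$ if and only if some $Z^{a,b}_g$ contains a point $x$ with $\codim x\leq a+b-i$. Equivalently, for some $a$ and $b$,
\[
Z^{a,b}_g\neq\varnothing\quad\text{and}\quad\dim Z^{a,b}_g\geq d+i-a-b.
\]
For a morphism of schemes of finite type over $k$, the points of the target whose fibre is non-empty of a given dimension form a constructible set \cite[(9.2.6)]{EGA}. Applying this to the finitely many projections $Z^{a,b}\to G$ gives $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
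Regard $\sigma$ as an element of $G(k)$. By Proposition \ref{prop:group}, the set in question is $\{n\in\ZZ:\sigma^n\in W\}$. Like every algebraic group in characteristic zero, $G$ is smooth and quasiprojective. So Theorem \ref{thm:DML} applies with $V=G$, $\tau(g)=\sigma g$, and $x=1$.
\end{proof}

\appendix
\section{The two-sided form of the dynamical Mordell-Lang theorem}

The published statement \cite[Theorem 1.3]{BGT} is as follows. If $\tau$ is an \'etale endomorphism of a quasiprojective variety $V$ over $\CC$, $W$ is a closed subvariety, and $x\in V(\CC)$, then the intersection of $W$ with the forward orbit of $x$ is a finite union of sets $\{\tau^{r+mj}(x):j\geq0\}$ with $r,m\geq0$. Theorem \ref{thm:DML} follows by standard reductions.

\begin{proof}[Proof of Theorem \ref{thm:DML}]
Let $S=\{n\in\ZZ:\tau^n(x)\in W\}$. Some power of $\tau$ preserves each component of $V$, so by splitting $\ZZ$ into residue classes we may assume $V$ is irreducible. By taking Boolean combinations we may assume $W$ is closed and irreducible. Extend scalars to the residue field of $x$, so that $x$ gives a rational point. Then $V$, $W$, $\tau$, and this point are defined over a finitely generated subfield, which embeds in $\CC$. These changes of field do not alter $S$, so we may assume $k=\CC$ and $x\in V(\CC)$.

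If $x$ is periodic, so is $S$. Otherwise $n\mapsto\tau^n(x)$ is injective. The quoted theorem, applied to $\tau$ and $\tau^{-1}$, then writes $S$ as the union of a finite set and finitely many progressions $r+m\NN$, with $m\neq0$ of either sign. It remains to check that each $r+m\ZZ$ lies in $S$. Let $C\subseteq W$ be the closure of $\{\tau^{r+mj}(x):j\geq0\}$. The chain of closed sets $C\supseteq\tau^m(C)\supseteq\tau^{2m}(C)\supseteq\cdots$ stabilizes, and $\tau$ is invertible, so $\tau^m(C)=C$. Hence $\tau^{r+mj}(x)\in C\subseteq W$ for all $j\in\ZZ$.
\end{proof}

\end{document}
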